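\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Po}{{\mathrm P}^{\omega}}
\newcommand{\Eo}{{\mathrm E}^{\omega}}
\newcommand{\cond}{\mathsf{c}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}

\title[Rate of escape on the interlacement set]{The rate of escape of biased random walks on the interlacement set}
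\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate of escape of the random walk with bias $\beta>1$ on the interlacement set of intensity $u$ in $\Z^d$. For $d=3$ we prove that $\ln\|X_n\|\sim \frac{\pi u}{3\ln\beta}\frac{\ln n}{\ln\ln n}$ almost surely. For $d\geq4$ we identify a critical bias $\beta_c\in(1,\infty)$: below it the walk is ballistic, and above it the displacement is $n^{\ln\beta_c/\ln\beta+o(1)}$. In every dimension the walk is transient in the direction of the bias.
\end{abstract}

\maketitle

\section{Introduction}

Random interlacements, introduced by Sznitman~\cite{Szn10}, are a Poisson cloud of doubly infinite simple random walk trajectories in $\Z^d$, $d\geq3$; see~\cite{DRS} for an introduction. The sites they visit form the interlacement set, an infinite connected graph whose correlations decay only polynomially.

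Without a bias, the random walk on this graph satisfies an invariance principle~\cite{PRS}, as it does on a supercritical Bernoulli percolation cluster. A bias pushes the walk into dead ends, which it can leave only by moving against the drift. On the Bernoulli cluster, Berger, Gantert and Peres~\cite{BGP} and Sznitman~\cite{Szn03} showed that the speed is positive for a weak bias and zero for a strong one. Fribergh and Hammond~\cite{FH} proved that the transition is sharp, and found the exponent of the displacement in the slow phase.

The biased walk on the interlacement set was studied by Fribergh and Popov~\cite{FP}. Their main theorem is that $\ln\|X_n\|/\ln n\to0$ in dimension three, whatever the bias. For $d\geq4$ they showed that the speed is zero for a strong bias, and conjectured that it is positive for a weak one. They proved transience, and left directional transience open. We know of no later improvement of these results, and of no quantitative lower bound on the displacement. In this paper we find the exact asymptotics of $\ln\|X_n\|$ for all $d\geq 3$ and all values of the parameters, and we locate the ballistic phase.

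\subsection{The model}

Let $e_1,\dots,e_d$ be the canonical basis and $\|\cdot\|$ the Euclidean norm. We call $\ell(x)=x\cdot e_1$ the \emph{level} of $x$. Let $P_x$ be the law of the simple random walk $(S_n)$ started at $x$. For finite $A\subset\Z^d$ and $x\in A$ put
\[
e_A(x)=P_x[S_n\notin A\text{ for all }n\geq1],\qquad \capa(A)=\sum_{x\in A}e_A(x).
\]
Fix an intensity $u>0$. Under $\bP$, the trajectories of the interlacement (taken modulo time shift) form a Poisson process with intensity measure $u\nu$. The measure $\nu$ gives mass $e_A(x)$ to the trajectories that first enter $A$ at $x$. Such a trajectory continues as a simple random walk, and its reversed past is an independent simple random walk conditioned not to return to $A$. The union $\I=\I^u$ of the trajectories therefore satisfies
\[
\bP[\I\cap A=\emptyset]=e^{-u\capa(A)}.
\]

Fix $\beta>1$. As in~\cite{FP}, two neighbouring sites $x,y\in\I$ are joined by an edge of conductance $\cond(x,y)=\beta^{\max(\ell(x),\ell(y))}$, and there are no other edges. The walk $(X_n)$ jumps from $x$ to $y$ with probability $\cond(x,y)/\cond(x)$, where $\cond(x)=\sum_y\cond(x,y)$. Its quenched law when started at $x$ is $\Po_x$. The annealed law $\IP$ is the average of $\Po_0$ under $\bP[\,\cdot\mid0\in\I]$.

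\subsection{Results}

We begin with directional transience.

\begin{theorem}\label{t_trans}
Let $d\geq3$, $u>0$ and $\beta>1$. There is $C<\infty$ such that, $\IP$-a.s., $X_n\cdot e_1\to\infty$ and $\|X_n\|\leq (X_n\cdot e_1)\ln^C(X_n\cdot e_1)$ for all large $n$.
\end{theorem}

Our main result gives the rate of escape in three dimensions, including the constant.

\begin{theorem}\label{t_3d}
Let $d=3$, $u>0$ and $\beta>1$. Then
\[
\lim_{n\to\infty}\frac{\ln\ln n}{\ln n}\,\ln\|X_n\|=\frac{\pi u}{3\ln\beta},\qquad\IP\text{-a.s.}
\]
\end{theorem}

In higher dimensions the answer involves a sum over loops. Paths are always nearest-neighbour, and we identify a path with its range when convenient. A path $\gamma$ with $|\gamma|$ steps has weight $\wt(\gamma)=(2d)^{-|\gamma|}$. We write $\bar A$ for the set of sites that belong to $A$ or are adjacent to it. Let $\LL_h$ be the set of paths from $0$ to $0$ that stay in $\{\ell\geq0\}$ and reach level $h$, and put
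\[
Z_h=\sum_{\gamma\in\LL_h}\wt(\gamma)\,e^{-u\capa(\bar\gamma)} .
\]

\begin{theorem}\label{t_4d}
Let $d\geq4$ and $u>0$. The limit $\zeta=-\lim_h h^{-1}\ln Z_h$ exists and belongs to $(0,\infty)$. Put $\beta_c=e^\zeta$.
\begin{enumerate}
\item[(i)] For every $\beta>1$,
\[
\lim_{n\to\infty}\frac{\ln\|X_n\|}{\ln n}=\min\Big(1,\frac{\ln\beta_c}{\ln\beta}\Big),\qquad\IP\text{-a.s.}
\]
In particular, the speed is zero if $\beta>\beta_c$.
\item[(ii)] If $1<\beta<\beta_c$, then $\liminf_n X_n\cdot e_1/n>0$, $\IP$-a.s.
\end{enumerate}
\end{theorem}

By Theorem~\ref{t_trans}, one may replace $\|X_n\|$ by $X_n\cdot e_1$ in both theorems.

\begin{remark}
Part (ii) proves the positive speed conjectured in~\cite{FP}, in the sense of a positive lower speed, and does so up to the critical bias. We do not prove that $X_n/n$ converges when $\beta<\beta_c$, and we do not decide whether the speed vanishes at $\beta=\beta_c$.
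\end{remark}

All three results are governed by the function
\begin{equation}\label{def_phi}
\phi(h)=\frac{\pi u h}{3\ln h}\quad(d=3),\qquad\qquad \phi(h)=\zeta h\quad(d\geq4).
\end{equation}
A trap of depth $h$ has probability about $e^{-\phi(h)}$ and holds the walk for a time about $\beta^h$. We show that the walk visits only $L^{1+o(1)}$ sites while it advances $L$ levels, and that it meets traps neither much more nor much less often than their density suggests. No regeneration times are used. They are replaced by a maximal inequality for the frequency of a local event along the walk (Proposition~\ref{p_max}).

Several ideas come from earlier work. Building a trap by adding a loop inside a thin vacant tube is the method of~\cite{FP}. Observing the walk only on good sites, to gain a spectral gap, is an idea of~\cite{FH}. Conditioning on the endpoints of excursions underlies the decoupling inequalities of~\cite{PT,AP}, although we need different estimates and prove them here. The constant $\pi/3$ comes from the capacity of a segment. It appears for that reason in the connectivity bounds of~\cite{GRSe,GRSh}, and in Pr\'evost's theorem~\cite{Pre} that local uniqueness for $\I^u$ at scale $h$ in $\Z^3$ fails with probability $e^{-(1+o(1))\phi(h)}$. The last result is the closest relative of Proposition~\ref{p_trap}, but it concerns a different event and we do not use it.

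\section{Preliminary estimates}

Constants $c,C$ are positive, may change from line to line, and depend only on $d,u,\beta$ and on the exponents $a,b$ fixed below. We write $B(x,r)$ for the closed ball in the supremum norm, and $B(r)=B(0,r)$. Diameters are also taken in this norm. The coordinates of a site $z$ are $z_1,\dots,z_d$. Electrical networks are used as in~\cite[Chapter~2]{LP}.

\subsection{Capacities and Poisson computations}

We use the following facts about the simple random walk, all of which are in~\cite[Chapters~4, 6 and~8]{LL}. Its Green function satisfies $g(x,y)\asymp(1+\|x-y\|)^{2-d}$, and $g(x,y)\sim 3/(2\pi\|x-y\|)$ as $\|x-y\|\to\infty$ if $d=3$. The capacity is monotone and subadditive, $\capa(B(r))\asymp r^{d-2}$, and
\begin{equation}\label{hit}
P_x[S\text{ visits }A]=\sum_{y\in A}g(x,y)e_A(y).
\end{equation}
If $f\geq0$ is harmonic in $B(2r)$, then the Harnack inequality and the difference estimate give
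\begin{equation}\label{harnack}
f(x)\geq cf(0),\qquad |f(x)-f(0)|\leq Cf(0)\|x\|/r\qquad\text{for }x\in B(r).
\end{equation}
Let $G_D$ be the Green function of the walk killed on leaving $D$, and $G_+=G_{\{\ell\geq1\}}$. If $\ell(x)=0$ and $\ell(z)\geq1$, then the Poisson kernel estimate for the half-space gives
\begin{equation}\label{half}
G_+(x+e_1,z)\leq C\ell(z)\|z-x\|^{-d},
\end{equation}
and the reverse inequality holds, with another constant, when $\ell(z)=1$.

Put $\kappa(A)=\max_x\sum_{y\in A}g(x,y)$. Summing~\eqref{hit} over $x\in A$ gives $\capa(A)\geq|A|/\kappa(A)$.

\begin{lemma}\label{l_cap}
\begin{enumerate}
\item[(i)] If $d\geq4$ and $A$ has at most $m$ sites on each level, then $\kappa(A)\leq Cm^{2/3}$. If $d=3$ and $A$ has $n$ sites, all on different levels, then $\kappa(A)\leq(3/\pi+o(1))\ln n$.
\item[(ii)] A connected set of diameter $n\geq2$ has capacity at least $cn$ if $d\geq4$, and at least $cn/\ln n$ if $d=3$.
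\item[(iii)] If $d=3$, the tube $\{z:0\leq\ell(z)\leq n,\ |z_2|,|z_3|\leq\ln^3n\}$ has capacity at most $(1+o(1))\pi n/(3\ln n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\geq4$ and $t=m^{1/3}$. The sites within distance $t$ of $x$ contribute at most $Ct^2$ to $\sum_{y\in A}g(x,y)$. The others contribute at most $Cm\sum_{j\in\Z}\max(t,|j|)^{-2}\leq Cm/t$. For $d=3$, at most two sites of $A$ have a level that differs from $\ell(x)$ by a given $j$, and the asymptotics of $g$ give the claim. Part (ii) follows from (i) after permuting the coordinates.

For (iii), let $J$ be the segment of the axis between the levels $-n/\ln n$ and $n+n/\ln n$. For $z$ in the tube,
\[
\sum_{y\in J}g(z,y)\geq(1-o(1))\sum_{\ln^4n\leq j\leq n/\ln n}\frac{3}{\pi j}=\Big(\frac3\pi-o(1)\Big)\ln n .
\]
Integrate this against the equilibrium measure of the tube. By~\eqref{hit}, the left side becomes at most $|J|=(1+o(1))n$.
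\end{proof}

An \emph{occurrence} of a path $\gamma$ is a time interval during which a trajectory follows $\gamma$. The trajectories through a given site have $\nu$-mass $1/g(0,0)$, and visit it $g(0,0)$ times on average. So the Markov property gives, for $F\geq0$ and $\gamma$ ending at $x$,
\begin{equation}\label{occ}
\int\sum_{\text{occurrences of }\gamma}F(\text{rest of the trajectory})\,d\nu=\wt(\gamma)\,E_x[F].
\end{equation}
The next lemma contains forms of the Mecke formula, of Khas'minskii's lemma, and of the loop insertion of~\cite{FP}.

\begin{lemma}\label{l_poisson}
\begin{enumerate}
\item[(i)] Let $\gamma_1,\dots,\gamma_J$ be paths and $E$ an event. The probability that these paths have disjoint occurrences, such that the trajectories carrying none of these occurrences form a configuration in $E$, is at most $(CJ)^J\,\bP[E]\prod_i\wt(\gamma_i)$.
\item[(ii)] Let $\mathcal E$ be a set of paths of positive length, two occurrences of which never share a step. Let $f\geq0$ be a function on $\mathcal E$, and $F=e^f-1$. Suppose that, for a simple random walk with any starting point, the sum of $F$ over all occurrences has mean at most $\theta<1$. Then the sum $\Sigma$ of $f$ over all occurrences in the interlacement satisfies
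\[
\bE e^{\Sigma}\leq\exp\Big(\frac u{1-\theta}\sum_{\gamma\in\mathcal E}\wt(\gamma)F(\gamma)\Big).
\]
\item[(iii)] Let $\Gamma$ be a set of loops that start at $y$ and return to $y$ only at their last step. For every measurable family $E$ of subsets of $\Z^d$,
\[
\bP[y\in\I,\ \I\in E]\geq\sum_{\gamma\in\Gamma}\wt(\gamma)\,\bP[y\in\I,\ \I\cup\gamma\in E].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{occ}, the number of ways in which $j$ given paths occur in a given order in one trajectory has $\nu$-integral at most $g(0,0)^{j-1}$ times the product of their weights. There are at most $2^JJ!$ ways to split $J$ paths into ordered groups. Now apply the multivariate Mecke formula~\cite[Theorem~4.4]{LaP}, with one trajectory for each group.

(ii) For one trajectory, expand $\prod(1+F)-1$ as a sum over increasing $j$-tuples of occurrences. By~\eqref{occ} and the Markov property, the $j$th term has $\nu$-integral at most $\theta^{j-1}\sum\wt(\gamma)F(\gamma)$. The exponential formula for Poisson processes gives the claim.

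(iii) On $\{y\in\I\}$, choose uniformly one of the trajectories through $y$. After its first visit to $y$ it is a simple random walk, independent of everything else. The events that this walk begins with $\gamma\in\Gamma$ are disjoint and have probabilities $\wt(\gamma)$. Conditioning on one of them changes the law of $\I$ into that of $\I\cup\gamma$.
\end{proof}

Let $\mathsf L(A)$ be the total number of visits of the trajectories to a finite set $A$. Apply (ii) to the single steps that start in $A$, with $F=1/(2\kappa(A))$. Since $\kappa(A)\geq1$, we get
\begin{equation}\label{loctime}
\bP[\mathsf L(A)\geq t]\leq\exp\Big(u|A|-\frac t{3\kappa(A)}\Big).
\end{equation}

\subsection{Traps}

We first show that $\phi$ is well defined.

\begin{lemma}\label{l_zeta}
For $d\geq4$, the limit $\zeta$ in Theorem~\ref{t_4d} exists and belongs to $(0,\infty)$.
\end{lemma}

\begin{proof}
Take $\gamma\in\LL_h$ and $\gamma'\in\LL_{h'}$. At the first visit of $\gamma$ to level $h$, insert a step $e_1$, a translate of $\gamma'$, and a step $-e_1$. The result belongs to $\LL_{h+h'}$ and determines $(\gamma,\gamma')$, since the inserted part ends at the next visit to level $h$. Subadditivity of the capacity gives $Z_{h+h'}\geq(2d)^{-2}Z_hZ_{h'}$, so the limit exists. The straight loop shows that $\zeta<\infty$. The loops rooted at $0$ have total weight $g(0,0)$, so Lemma~\ref{l_cap}(ii) gives $Z_h\leq Ce^{-ch}$.
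\end{proof}

Let $a\geq2$ be an integer, to be chosen in Lemma~\ref{l_flat}. We say that $x\in\I$ is the \emph{top of an $h$-trap} if its cluster in $\I\cap\{\ell\geq\ell(x)-h\}$ is contained in $\{\ell\leq\ell(x)\}\cap B(x,h^a)$.

\begin{proposition}\label{p_trap}
For every $d\geq3$ and $a\geq2$, a given site is the top of an $h$-trap with probability at most $e^{-(1-o(1))\phi(h)}$, as $h\to\infty$.
\end{proposition}

\begin{proof}[Proof for $d=3$]
Suppose that $0$ is the top of an $h$-trap. A trajectory through $0$ then contains a path $\gamma\subset B(h^a)$ that starts at $0$ and stops at its first visit to level $-h$. The other trajectories do not connect $\gamma$ to level $1$ within $\{\ell\geq-h\}$. Such paths have total weight at most one. By Lemma~\ref{l_poisson}(i), it is enough to bound, uniformly in a deterministic $\gamma$, the probability that $\I$ does not connect $\gamma$ to level $1$ within $\{\ell\geq-h\}$.

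Fix $\eps\in(0,1/4)$. Write $\I=\I'\cup\I''$ with independent interlacements of intensities $\eps u$ and $(1-\eps)u$. Let $\HH$ be the set of sites connected to level $h$ in $\I'\cap\{\ell>-h\}$. Put $n=\lf h(\ln h)^{-2/3}\rf$.

Consider $z\in B(2h^a)$ with $-(1-\eps)h\leq\ell(z)\leq h/2$. After entering $B(z,n)$, a trajectory of $\I'$ reaches level $h$ before level $-h$ with probability at least $\eps/4$. If it does, then $\HH\cap B(z,2n)$ contains a path of diameter at least $n$. By Lemma~\ref{l_cap}(ii) and a union bound,
\begin{equation}\label{served}
\capa(\HH\cap B(z,2n))\geq cn/\ln n\qquad\text{for all such }z,
\end{equation}
except with probability $Ch^{3a}e^{-c\eps^2n}$. This error is negligible because $n/\phi(h)\to\infty$.

Fix $\I'$ satisfying~\eqref{served}. By~\eqref{hit}, a simple random walk from $z$ visits $A=\HH\cap B(z,2n)$ with probability at least $c\capa(A)/n$. From outside $B(z,C_0n)$ this probability is at most $C\capa(A)/(C_0n)$. So, for a large constant $C_0$, the walk from $z$ visits $\HH$ before leaving $B(z,C_0n)$ with probability at least $c/\ln h$.

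Let $K\subset\gamma$ contain one site on each level in $[-(1-2\eps)h,0]$. Start a simple random walk in $K$ and follow it for $N=\lf(\ln h)^{7/6}\rf$ stages. Each stage lasts until the walk leaves the box of radius $C_0n$ around the point where that stage began. The walk stays in $B(2h^a)$ throughout. Its levels at the ends of the stages form a martingale. By Doob's inequality they stay within $\eps h$ of the initial level, except with probability $CNn^2/(\eps h)^2=o(1)$. Also $(1-c/\ln h)^N=o(1)$. Hence the walk visits $\HH$ before level $-h$ with probability $1-o(1)$, uniformly in the starting point.

The number of trajectories of $\I''$ that do this after entering $K$ is Poisson. By Lemma~\ref{l_cap}(i) its mean is at least
\[
(1-o(1))(1-\eps)u\capa(K)\geq(1-o(1))(1-\eps)(1-2\eps)\phi(h).
\]
Any one of them connects $\gamma$ to level $1$ within $\{\ell\geq-h\}$. As $\eps$ is arbitrary, the claim follows.
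\end{proof}

\begin{proof}[Proof for $d\geq4$]
Place the top at $x=he_1$, and let $\CC$ be its cluster in $\I\cap\{\ell\geq0\}$. Fix $\eps\in(0,1/4)$, and put $M=\lf\sqrt h\rf$ and $m=\lf\ln h\rf$. Except with probability $e^{-h^{4/3}}$, the following hold for large $h$:
\begin{enumerate}
\item[(a)] $\mathsf L(B(x,h^a))\leq h^C$;
\item[(b)] $\mathsf L(A)<\eps hM/3$ for every $A\subset B(x,h^a)\cap\{0\leq\ell\leq h\}$ that has at most $m$ sites on each level.
\end{enumerate}
This follows from~\eqref{loctime}. For (b) we use that there are at most $e^{Cmh\ln h}$ such sets, each with $\kappa(A)\leq Cm^{2/3}$. From now on we work on the event that (a) and (b) hold and $x$ is the top of an $h$-trap.

\smallskip
\emph{Case 1: on every level $k\in[\eps h,2\eps h]$, the trajectories visit $\CC$ at least $M$ times.}
Consider the maximal pieces of trajectories in $\{\ell\geq0\}$ that meet $\CC$. They lie in $\CC$, and start and end on level $0$. Select the $M$ pieces that reach highest, or all of them if there are fewer. The selected pieces visit each level $k\in[\eps h,2\eps h]$ at least $M$ times. Indeed, either $M$ of them reach level $k$, or every piece that reaches level $k$ has been selected.

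By (b), the selected pieces occupy more than $m$ sites on at least $\eps h/2$ of these levels. Keep $m$ sites on each such level, by a fixed rule. We obtain a set $K\subset\CC\cap\{\ell\geq\eps h\}$, determined by the selected pieces, with $\capa(K)\geq c\eps hm^{1/3}$ by Lemma~\ref{l_cap}(i).

No other trajectory can go from $K$ to level $h+1$ before visiting level $-1$. A simple random walk from $K$ does so with probability at least $\eps/2$. The possible pieces with a given starting point have total weight at most $2d$, because each is followed by a first step to level $-1$. By Lemma~\ref{l_poisson}(i), Case~1 has probability at most
\[
\exp\big(CM\ln h-c\eps^2hm^{1/3}\big),
\]
which decays faster than exponentially in $h$.

\smallskip
\emph{Case 2: on some level $k\in[\eps h,2\eps h]$, the trajectories visit $\CC$ fewer than $M$ times.}
The cluster $\CC'$ of $x$ in $\I\cap\{\ell\geq k\}$ is the union of $J<M$ maximal pieces of trajectories in $\{\ell\geq k\}$. The trajectories that carry none of these pieces avoid $\overline{\CC'}\cap\{\ell\geq k\}$, and this set has capacity at least $\capa(\overline{\CC'})-M$. There are at most $e^{CM\ln h}$ choices for $k$, $J$ and the endpoints of the pieces. By Lemma~\ref{l_poisson}(i), Case~2 has probability at most $e^{CM\ln h}\max\Xi$, where the maximum is over these choices and
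\[
\Xi=\sum_{\gamma_1,\dots,\gamma_J}\exp\big(-u\capa(\bar\gamma_1\cup\dots\cup\bar\gamma_J)\big)\prod_i\wt(\gamma_i).
\]
The sum is over paths in $\{k\leq\ell\leq h\}$ with the chosen endpoints on level $k$ and total length at most $h^C$, whose union is connected and contains $x$.

We bound $\Xi^2$ by a reflection argument in the spirit of~\cite{HW}. Take two families $(\gamma_i)$ and $(\gamma_i')$ from the sum, and reflect the second in the hyperplane $\{\ell=k\}$. The path $\gamma_i$, followed by the reversed mirror image of $\gamma_i'$, is a loop. The union of these $J$ loops is connected. It contains $x$ and the mirror image $x^*$ of $x$, and it lies in $\{\ell\geq\ell(x^*)\}$.

Start with a loop through $x^*$, rooted there. Repeatedly splice in a loop that meets or is adjacent to the current one, adding at most two steps each time. We obtain a single loop $\gamma$ with the same union as its range, and $\gamma-x^*\in\LL_{2(h-k)}$. Its weight is at least $(2d)^{-2J}\prod_i\wt(\gamma_i)\wt(\gamma_i')$. By subadditivity, $\capa(\bar\gamma)$ is at most the sum of the capacities associated with the two families.

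The loop $\gamma$ consists of at most $CJ$ segments, each being an added step or a part of one of the $2J$ paths. The two families can be recovered from $\gamma$, the times at which these segments begin, and the place of each segment in its path. So each $\gamma$ arises at most $e^{CM\ln h}$ times. Therefore $\Xi^2\leq e^{CM\ln h}Z_{2(h-k)}$, and $\Xi\leq e^{-(1-2\eps)\zeta h+o(h)}$. As $\eps$ is arbitrary, the claim follows.
\end{proof}

\subsection{Connectedness and exit probabilities}

We first show that a cluster in a half-space is very unlikely to be both wide and flat.

\begin{lemma}\label{l_flat}
The integer $a$ can be chosen so that the following holds for all large $s$, with $r=s^a$, and all $k\in[-s,0]$. With probability at least $1-e^{-s^2}$, if $0$ is connected to the inner boundary of $B(r)$ in $\I\cap\{\ell\geq k\}$, then it is connected to level $k+2s$ in $\I\cap\{\ell\geq k\}\cap B(2r)$.
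\end{lemma}

\begin{proof}
If the statement fails, then $0$ is connected in $\I\cap\{\ell\geq k\}\cap B(r)$ to a lateral face of $B(r)$. By symmetry we may consider the face $\{z_2=r\}$. For $0\leq j\leq r/(6s)$ let $H_j=\{z:\ell(z)\geq k,\ z_2\leq6sj\}$. Let $F_j$ be the event that $0$ is connected to $\{z_2=6sj\}$ in $\I\cap H_j\cap B(r)$, but not to level $k+2s$ in $\I\cap H_j\cap B(2r)$. These events decrease in $j$, and it suffices to bound the probability of the last one.

On $F_j$, choose as a function of $\I\cap H_j$ a site $y$ with $y_2=6sj$ that is connected to $0$ in $\I\cap H_j\cap B(r)$. Put
\[
D=y+[0,6s]\times[1,6s]\times[-3s,3s]^{d-2},\qquad z=y+3s(e_1+e_2).
\]
Consider the loops that step from $y$ to $y+e_2$, run in $D$ until they hit $z$, run in $D$ until they hit $y+e_2$, and step back to $y$. Their total weight is at least $c\,G_D(y+e_2,z)^2$. Apply~\eqref{harnack} to $G_D(\cdot,z)$ along the segment from $z$ to $y+e_2$, in $O(\ln s)$ boxes whose radii are proportional to the distance to the nearer end. This shows that the total weight is at least $s^{-C_0}$, with $C_0=C_0(d)$.

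Adding one of these loops leaves $\I\cap H_j$ unchanged and makes $F_{j+1}$ fail. Lemma~\ref{l_poisson}(iii), summed over $y$, gives $\bP[F_j\setminus F_{j+1}]\geq s^{-C_0}\bP[F_j]$. Any $a\geq C_0+4$ will therefore do.
\end{proof}

With $r=s^a$, we call a site $x$ \emph{$s$-regular} if $x\notin\I$, or if both of the following hold.
\begin{enumerate}
\item[(R1)] If $x$ is connected to the inner boundary of $B(x,r)$ in $\I\cap\{\ell\geq\ell(x)\}$, then it is connected to level $\ell(x)+2s$ in $\I\cap\{\ell\geq\ell(x)\}\cap B(x,2r)$.
\item[(R2)] It is connected to level $\ell(x)+1$ in $\I\cap\{\ell\geq\ell(x)-s\}\cap B(x,2r)$.
\end{enumerate}
Regularity depends only on $\I\cap B(x,2r)$. If (R2) fails, then either $x$ is the top of an $s$-trap, or the conclusion of Lemma~\ref{l_flat} fails around $x$ with $k=-s$. Hence
\begin{equation}\label{irreg}
\bP[x\text{ is not $s$-regular}]\leq e^{-(1-o(1))\phi(s)}.
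\end{equation}

For the walk started at $y\in\I$, let $\tau$ be the hitting time of level $\ell(y)+1$. Given an integer $b$, let $\sigma_s\leq\tau$ be the exit time from $U=\I\cap B(y,s^b)\cap\{\ell\leq\ell(y)\}$.

\begin{lemma}\label{l_exit}
There are integers $b>a$ and $s_1$ with the following property. If $s\geq s_1$, $y\in\I$, and all sites of $B(y,2s^b)$ are $s$-regular, then
\[
\Po_y[\sigma_s<\tau]\leq e^{-s^2},\qquad \Eo_y[\sigma_s^p]\leq C_p\big(s^{2bd}\beta^s\big)^p\quad\text{for all }p\geq1 .
\]
\end{lemma}

\begin{proof}
By iterating (R2), each $x\in U$ is joined to the complement of $U$ by a path of at most $|U|$ edges, all with conductance at least $\beta^{\ell(x)-s}$. The mean number of visits to $x$ before $\sigma_s$ is thus at most $C|U|\beta^s$. So the mean of $\sigma_s$ is at most $C|U|^2\beta^s$ from any starting point, and the moment bound follows from the Markov property.

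For the first bound, call $x\in\I$ \emph{free} if it is connected to level $\ell(x)+2s$ in $\I\cap\{\ell\geq\ell(x)\}\cap B(x,8sr)$. Let $F$ be the set of free sites in $U$. We need two observations.

First, every path in $U$ of diameter at least $2r$ meets $F$, because its lowest site is free by (R1).

Second, every $x\in F$ is connected in $\I\cap\{\ell\geq\ell(x)\}\cap B(x,12sr)$ to a free site $x'$ with $\ell(x')\geq\ell(x)+s$. To see this, go from $x$ to a site $z\in B(x,8sr)$ on level $\ell(x)+2s$. Applying (R2) $2s$ times gives a path in $B(z,4sr)\cap\{\ell\geq\ell(z)-s\}$ from $z$ to level $\ell(z)+2s$. Take for $x'$ a lowest site of this path.

Let $f$ vanish outside $U$, and let $\mathsf D(f)$ be its Dirichlet energy for the conductances $\cond$. Put $n_0=|B(12sr)|$ and $\Phi=\sum_{x\in F}\beta^{\ell(x)}f(x)^2$. Along a self-avoiding path from $x$ to $x'$ as above,
\[
f(x)^2\leq2f(x')^2+2n_0\sum_{\{v,v'\}\text{ on the path}}(f(v)-f(v'))^2 .
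\]
Multiply by $\beta^{\ell(x)}$ and sum over $x\in F$. Each site $x'$ and each edge is used at most $n_0$ times, and the edges used by $x$ have conductance at least $\beta^{\ell(x)}$. Thus $\Phi\leq2n_0\beta^{-s}\Phi+2n_0^2\mathsf D(f)$. For large $s$ this gives
\begin{equation}\label{poincare}
\sum_{x\in F}\cond(x)f(x)^2\leq Cn_0^2\,\mathsf D(f).
\end{equation}

Now observe the walk, killed at time $\sigma_s$, only when it is in $F$. This chain is reversible with respect to $\cond(\cdot)$. Its Dirichlet form is $\mathsf D$ evaluated at the harmonic extension that vanishes outside $U$. By~\eqref{poincare} and the Perron--Frobenius theorem, its transition operator has norm at most $1-cn_0^{-2}$. Started at $x_0\in F$, it therefore survives $n$ steps with probability at most
\[
\Big(\sum_{x\in F}\cond(x)\big/\cond(x_0)\Big)^{1/2}\exp(-cn/n_0^2).
\]
On $\{\sigma_s<\tau\}$ the walk leaves $B(y,s^b)$. By the first observation it then visits $F$ more than $s^b/(4r)+1$ times, and its first visit is at a level at least $\ell(y)-2r$. Hence
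\[
\Po_y[\sigma_s<\tau]\leq C|U|^{1/2}\beta^{r}\exp\big(-cs^b/(rn_0^2)\big).
\]
Since $r$ and $n_0$ are bounded by fixed powers of $s$, a large $b$ gives the result.
\end{proof}

Let $E_s(y)$ be the event that some site of $B(y,2s^b)$ is not $s$-regular. By~\eqref{irreg},
\begin{equation}\label{Es}
\bP[E_s(y)]\leq e^{-(1-o(1))\phi(s)}.
\end{equation}
Let $\rho(y)$ be the least $s\geq s_1$ such that no $E_{s'}(y)$ with $s'\geq s$ occurs. Almost surely $\rho(y)<\infty$ for all $y$. Put $W(y)=\rho(y)^{2bd}\beta^{\rho(y)}$. Lemma~\ref{l_exit} and the Cauchy--Schwarz inequality show that $\tau<\infty$ a.s., and that
\begin{equation}\label{moment}
\Eo_y[\tau^p]\leq\Eo_y\big[\sigma_{\rho(y)}^p\big]+\sum_{s\geq\rho(y)}\Eo_y\big[\sigma_{s+1}^p;\sigma_s<\tau\big]\leq C_pW(y)^p .
\end{equation}

From now on $T_k$ is the hitting time of level $k\geq0$ by $X$, $Y_k=X_{T_k}$, and $N_L$ is the number of distinct sites visited up to time $T_L$.

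\begin{proof}[Proof of Theorem~\ref{t_trans}]
All $T_k$ are finite by the above. By~\eqref{Es} and the Borel--Cantelli lemma, $\rho(y)\leq\ln^3\|y\|$ for all but finitely many $y$. Apply Lemma~\ref{l_exit} at time $T_k$, with $s=\lceil\ln^3\|Y_k\|\rceil$. Since $\|Y_k\|\geq k$, the error probabilities are summable. So, almost surely, for all large $k$ the walk stays within distance $\ln^C\|Y_k\|$ of $Y_k$ during $[T_k,T_{k+1}]$. This gives first $\|Y_k\|=O(k^2)$, and then, with a larger $C$ and for all large $k$,
\begin{equation}\label{tube}
\max_{T_k\leq n\leq T_{k+1}}\|X_n-Y_k\|\leq\ln^Ck,\qquad\|Y_k\|\leq k\ln^Ck,\qquad N_k\leq k\ln^Ck .
\end{equation}
The theorem follows.
\end{proof}

\subsection{Finding traps in the interlacement set}

Let $\FF_k$ be the sigma-algebra generated by $\I\cap\{\ell\leq k\}$. We show that conditioning on $\FF_0$ hardly changes the cost of keeping a thin set above level $0$ vacant.

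\begin{lemma}\label{l_vacant}
Let $\Lambda\geq1$, and let $Q$ be a finite subset of $\{z:\ell(z)\geq1,\ \|z\|\leq\Lambda\ell(z)\}$. Put $Q_j=Q\cap\{2^j\leq\ell<2^{j+1}\}$, and suppose that
\[
\Lambda^{2d}\sum_j2^{-j(d-2)}\capa(Q_j)\leq\delta\leq c,\qquad u\capa(Q)\leq m .
\]
Then, except on an event of probability $2\exp(-\delta^{-1/4}m)$,
\[
\bP[\I\cap Q=\emptyset\mid\FF_0]\geq\tfrac12\exp\big(-u\capa(Q)-C\delta^{1/4}m\big).
\]
\end{lemma}

\begin{proof}
An \emph{excursion} is a path between two sites of level $0$ whose other sites, of which there is at least one, lie in $\{\ell\geq1\}$. Replace every excursion of every trajectory by its pair of endpoints, and let $\mathcal S\supset\FF_0$ be the sigma-algebra generated by what remains. By the Markov property, the excursions are independent given $\mathcal S$. Each has a law proportional to $\wt$ among the excursions with its endpoints. Let $p(x,x')$ be the probability that such an excursion from $x$ to $x'$ meets $Q$.

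We claim that $p\leq C\delta$. By~\eqref{hit}, a simple random walk from level $0$ visits $Q$ with probability at most $C\delta\leq1/2$. So the probability of going from $q\in Q_j$ to level $0$ without returning to $Q_j$ is at most $2e_{Q_j}(q)$. By a last exit decomposition, the excursions from $x$ to $x'$ that meet $Q_j$ have total weight at most
\[
C\capa(Q_j)\max_{q\in Q_j}G_+(x+e_1,q)\max_{q\in Q_j}G_+(x'+e_1,q).
\]
For $q\in Q_j$ we have $\|q-x\|\geq c(\|x\|+2^j)/\Lambda$. By~\eqref{half}, the last display is therefore at most
\[
\frac{C\Lambda^{2d}\,2^{2j}\capa(Q_j)}{(\|x\|+2^j)^d(\|x'\|+2^j)^d}\leq\frac{C\Lambda^{2d}\,2^{-j(d-2)}\capa(Q_j)}{(1+\|x-x'\|)^d}.
\]
The total weight of all excursions from $x$ to $x'$ is at least $c(1+\|x-x'\|)^{-d}$, and the claim follows.

Let $\Theta$ be the sum of $p$ over all excursions of the interlacement. Then
\[
\bP[\I\cap Q=\emptyset\mid\mathcal S]=\prod(1-p)\geq e^{-(1+C\delta)\Theta}.
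\]
Apply Lemma~\ref{l_poisson}(ii) to the excursions, with $f=\delta^{-1/2}p$, so that $F\leq(1+C\sqrt\delta)f$. For a simple random walk with any starting point, the sum of $p$ over its excursions has the same mean as the number of its excursions that meet $Q$. This mean is at most $C\delta$, so we may take $\theta=C\sqrt\delta$. Similarly, by~\eqref{occ}, $\sum\wt\cdot\, p$ is the $\nu$-integral of the number of excursions that meet $Q$. This is at most $(1+C\delta)\capa(Q)$. Hence
\[
\bE\exp(\delta^{-1/2}\Theta)\leq\exp\big(\delta^{-1/2}(1+C\sqrt\delta)\,u\capa(Q)\big).
\]
It follows that $\Theta\leq(1+C\sqrt\delta)u\capa(Q)+\delta^{1/4}m$, except with probability $\exp(-\delta^{-1/4}m)$. By Markov's inequality, this bound on $\Theta$ has conditional probability at least $1/2$ given $\FF_0$, except with probability $2\exp(-\delta^{-1/4}m)$.
\end{proof}

Put $\Delta=\lf h/\ln^2h\rf$, and note that $\ln h\ll\Delta\ll\phi(h)$. For $y\in\Z^d$ write $y^+=y+\Delta e_1$ and $y^-=y^+-e_1$. Let $C_1$ be a large constant, and let $\DD_h(y)$ be the event that
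\begin{itemize}
\item the straight segment from $y$ to $y^+$ lies in $\I$;
\item the cluster of $y^+$ in $\I\setminus\{y^-\}$ is contained in $\{\ell\geq\ell(y^+)\}\cap B(y^+,C_1h)$ and reaches level $\ell(y^+)+h$.
\end{itemize}

\begin{proposition}\label{p_find}
For all $\eps,K>0$ and all large $h$,
\[
\bP\Big[0\in\I,\ \bP[\DD_h(0)\mid\FF_0]<e^{-(1+\eps)\phi(h)}\Big]\leq e^{-K\phi(h)} .
\]
\end{proposition}

\begin{proof}
We first find a family $\Gamma\subset\LL_h$ of loops in $B(C_1h)$, and sets $Q_\gamma\supset\bar\gamma$ with $u\capa(Q_\gamma)\leq C\phi(h)$, such that
\begin{equation}\label{family}
\sum_{\gamma\in\Gamma}\wt(\gamma)e^{-u\capa(Q_\gamma)}\geq e^{-(1+o(1))\phi(h)} .
\end{equation}

For $d\geq4$, take $Q_\gamma=\bar\gamma$ and keep the loops with $u\capa(\bar\gamma)\leq(\zeta+1)h$. The others contribute at most $Ce^{-(\zeta+1)h}=o(Z_h)$ to $Z_h$. The loops we keep lie in $B(C_1h)$ by Lemma~\ref{l_cap}(ii).

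For $d=3$, let $v=\lf\ln^2h\rf$ and $D=[0,h+v]\times[-v,v]^2$, and take $Q_\gamma=\bar D$. Let $\Gamma$ consist of the loops that go straight from $0$ to $ve_1$, run in $D$ until they hit $he_1$, run in $D$ until they hit $ve_1$, and return straight to $0$. The probability of hitting $he_1$ before leaving $D$ is at least $6^{-v}$ from $(h-v)e_1$. By~\eqref{harnack}, applied in $O(h/v)$ boxes along the axis, it is at least $e^{-Cv-Ch/v}$ from $ve_1$. The same bound holds for the way back. So $\Gamma$ has total weight $e^{-o(\phi(h))}$, and Lemma~\ref{l_cap}(iii) gives~\eqref{family}.

The sets $Q_\gamma+\Delta e_1$ satisfy the hypotheses of Lemma~\ref{l_vacant} with $m=C\phi(h)$ and a common $\delta=o(1)$. For $d\geq4$ we take $\Lambda=C\ln^2h$, and then $\delta\leq C\Lambda^{2d}h/\Delta^2$. For $d=3$ we take $\Lambda=2$. There are then $O(\ln\ln h)$ nonempty sets $Q_j$, each of capacity at most $C2^j/\ln h$, so $\delta\leq C\ln\ln h/\ln h$.

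Weight the loops by their terms in~\eqref{family}. By Markov's inequality, the conclusion of Lemma~\ref{l_vacant} holds for loops carrying at least half of the total weight, except with probability $4\exp(-\delta^{-1/4}m)$. This is less than $e^{-K\phi(h)}$ for large $h$.

Finally, let $\hat\gamma$ be the loop that goes straight from $0$ to $\Delta e_1$, follows $\gamma+\Delta e_1$, and returns straight to $0$. If $0\in\I$ and $\I$ avoids $Q_\gamma+\Delta e_1$, then $\I\cup\hat\gamma$ satisfies $\DD_h(0)$ and agrees with $\I$ on $\{\ell\leq0\}$. Lemma~\ref{l_poisson}(iii) therefore gives, on $\{0\in\I\}$,
\[
\bP[\DD_h(0)\mid\FF_0]\geq(2d)^{-2\Delta}\sum_{\gamma\in\Gamma}\wt(\gamma)\,\bP\big[\I\cap(Q_\gamma+\Delta e_1)=\emptyset\mid\FF_0\big].
\]
Outside the exceptional event, the right side is at least $e^{-(1+o(1))\phi(h)}$.
\end{proof}

\begin{lemma}\label{l_delay}
Let $h$ be large. On $\DD_h(y)$, the walk started at $y$ needs at least $\beta^h$ steps to reach level $\ell(y)+h^2$, with quenched probability at least $e^{-C\Delta}$.
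\end{lemma}

\begin{proof}
The walk goes straight to $y^+$ with probability at least $(2d)^{-\Delta}$. Let $\CC$ be the cluster in the definition of $\DD_h(y)$, and let $z\in\CC$ be on level $\ell(y^+)+h$. The only edge leaving $\CC$ is $\{y^-,y^+\}$, and its conductance is no larger than that of any edge of $\CC$. So the walk from $y^+$ hits $z$ before $y^-$ with probability at least $1/(1+|\CC|)\geq h^{-C}$.

From $z$, it hits $y^-$ before returning to $z$ with probability at most $\cond(y^-,y^+)/\cond(z)\leq\beta^{-h}$. With probability at least $1/4$, it therefore returns to $z$ at least $\lf\beta^h\rf$ times before leaving $\CC$. Each return takes at least two steps.
\end{proof}

\subsection{The frequency of rare events along the walk}

We now need the opposite kind of estimate: the walk does not find too many traps. We say that an event has \emph{range $r$} if it is determined by the multiset of maximal pieces of trajectories in $B(r)$. Every event that depends only on $\I\cap B(r)$ has range $r$.

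Let $R=r^{10d}$. A \emph{crossing} is a piece of trajectory that runs from an entrance into $B(R)$ until the next exit from $U=B(2R)$. The next crossing begins at the next entrance into $B(R)$. Let $\mathcal O$ be the sigma-algebra generated by the trajectories with each crossing replaced by its pair of endpoints. It determines the configuration outside $U$.

\begin{lemma}\label{l_mix}
For large $r$ there is an event $G\in\mathcal O$ of range $2R+1$, with $\bP[G^c]\leq e^{-\sqrt R}$, such that every event $E$ of range $r$ satisfies
\[
\bP[E\mid\mathcal O]\leq4\bP[E]+e^{-r}\qquad\text{on }G .
\]
\end{lemma}

\begin{proof}
Put $B=B(r)$ and $\delta=r^{-4d}$. Given $\mathcal O$, the crossings are independent simple random walks conditioned on their exit points. The \emph{trace} of a crossing is the list of its maximal pieces in $B$. Let $H(z,x')$ be the probability that the walk from $z$ exits $U$ at $x'$.

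Consider a crossing from $x$ to $x'$, and a nonempty trace $\mathsf t$ with first site $v$ and last site $v'$. By the Markov property, $\mathsf t$ has probability
\[
\alpha(v)\,q(\mathsf t)\,\alpha'(v')/H(x,x'),
\]
where $q(\mathsf t)$ does not depend on $x,x'$. Here $\alpha(v)$ is the probability that the walk from $x$ enters $B$ at $v$ before leaving $U$, and $\alpha'(v')$ is the probability that the walk from $v'$ exits $U$ at $x'$ without returning to $B$.

Let $n=\lf\sqrt{rR}\rf$, and let $\mathrm{es}(v)$ be the probability that the walk from $v$ leaves $B(n)$ before returning to $B$. By time reversal, $\alpha(v)$ is $\mathrm{es}(v)$ times an average, over the outer boundary of $B(n)$, of
\[
f^*(z)=f(z)-E_z\big[f(\text{entrance point in }B);\ S\text{ enters $B$ before leaving }U\big]
\]
with $f=G_U(\cdot,x)$. The same holds for $\alpha'(v)$, with $f=H(\cdot,x')$. By~\eqref{hit} and~\eqref{harnack}, on that boundary
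\[
f^*(z)=\big(1+O(n/R)+O(r/n)\big)f(0)=(1+O(\delta))f(0).
\]
So there is a fixed probability measure $\mu$ on nonempty traces such that the $i$th crossing has trace $\mathsf t$ with probability $(1+O(\delta))p_i\mu(\mathsf t)$, where $p_i$ is the probability that it meets $B$. By~\eqref{hit} and~\eqref{harnack} again, $p_i\leq C(r/R)^{d-2}\leq\delta$.

Let $\Theta=\sum_ip_i$. Its mean $\Theta_0$ is the mean number of crossings that meet $B$, so $\Theta_0\asymp r^{d-2}$. Define $G=\{|\Theta-\Theta_0|\leq r^{-d}\}$. This event belongs to $\mathcal O$ and has range $2R+1$. The variable $\Theta$ is compound Poisson, with one term for each trajectory that meets $B(R)$, and the mean number of terms is of order $R^{d-2}$. Each term is at most $C(r/R)^{d-2}$ times the number of crossings of its trajectory, and that number has an exponential tail uniformly in $R$. Bernstein's inequality gives
\[
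\bP[G^c]\leq2\exp\big(-cR^{d-2}r^{-2d-2(d-2)}\big)\leq e^{-\sqrt R}.
\]

List the nonempty traces in a uniformly random order. On $G$, for $k\leq r^{d-1}$, the conditional probability of the list $(\mathsf t_1,\dots,\mathsf t_k)$ is
\[
\frac{(1+O(\delta))^k}{k!}\prod_j\mu(\mathsf t_j)\prod_i(1-p_i)\sum_{i_1,\dots,i_k\text{ distinct}}p_{i_1}\cdots p_{i_k}.
\]
The last sum lies between $(\Theta-k\delta)^k$ and $\Theta^k$. So the expression equals
\[
(1+o(1))\,e^{-\Theta_0}\frac{\Theta_0^k}{k!}\prod_j\mu(\mathsf t_j),
\]
uniformly on $G$ and in the list. Let $E'$ be the event that $E$ occurs and at most $r^{d-1}$ crossings meet $B$. We have shown that $\bP[E'\mid\mathcal O]$ varies by a factor of at most $2$ on $G$. Hence it is at most $2\bP[E]/\bP[G]\leq4\bP[E]$ there. Finally, $\Theta\leq Cr^{d-2}$ on $G$, so more than $r^{d-1}$ crossings meet $B$ with conditional probability at most $e^{-r}$.
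\end{proof}

Let $V_N$ be the set of the first $N$ distinct sites visited by $X$. For an event $E$, let $E(x)$ be its translate by $x$, and put
\[
\mathcal M(E)=\sup_{N\geq1}\frac1N\,\big|\{x\in V_N:E(x)\text{ occurs}\}\big| .
\]

\begin{proposition}\label{p_max}
For all large $r$, every event $E$ of range $r$, and every $\lambda>0$,
\[
\IP[\mathcal M(E)>\lambda]\leq r^C\,\frac{\bP[E]+e^{-r}}{\lambda}.
\]
\end{proposition}

\begin{proof}
At the cost of a constant factor we drop the conditioning on $0\in\I$, and let the walk stay at $0$ if $0\notin\I$. We still write $\IP$ for the joint law. We generate the walk from the environment and an independent sequence of uniform variables. By monotone convergence we may restrict the supremum in $\mathcal M$ to $N\leq N_0$, provided that our bounds do not depend on $N_0$.

Split $\Z^d$ into its $K=(5R)^d$ residue classes modulo $5R$, and fix one class. The boxes $B(z,2R+1)$, with $z$ in this class, are disjoint. List their centres as $z^1,z^2,\dots$ in the order in which the walk first enters the boxes. Let $\xi_j$ be the indicator of $E(z^j)\cap G(z^j)$, with $\xi_j=0$ if $z^j$ does not exist.

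Until it has entered $B(z,2R+1)$, the walk uses no information about $\I\cap B(z,2R)$. So the event that $z^j=z$, and that $z^1,\dots,z^{j-1},\xi_1,\dots,\xi_{j-1}$ take given values, is determined by the uniform variables and the translate of $\mathcal O$ by $z$. By Lemma~\ref{l_mix}, the sequence $(\xi_j)$ is therefore dominated by i.i.d.\ Bernoulli variables with parameter at most $q=4\bP[E]+e^{-r}$. The maximal ergodic inequality gives
\[
\IP\Big[\sup_N\frac1N\sum_{j\leq N}\xi_j>\frac\lambda{2K}\Big]\leq\frac{2Kq}\lambda .
\]
Every site of the class that belongs to $V_N$ is one of $z^1,\dots,z^N$, since each box entered earlier contains an earlier site of the walk. Summing over the classes, and using $E\subset(E\cap G)\cup G^c$, we obtain
\begin{equation}\label{recursion}
\IP[\mathcal M(E)>\lambda]\leq\frac{2K^2(4\bP[E]+e^{-r})}\lambda+\IP[\mathcal M(G^c)>\lambda/2].
\end{equation}

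The event $G^c$ itself has finite range, so we can iterate~\eqref{recursion}. This produces events $E^{(0)}=E,E^{(1)},\dots$ of ranges $r_0=r$ and $r_{j+1}=2r_j^{10d}+1$, with $\bP[E^{(j)}]\leq\exp(-r_j^{1/3})$ for $j\geq1$. The remainder after $j$ steps is at most $|B(N_0)|\,\bP[E^{(j)}]$, which tends to zero. The terms with $j\geq1$ add up to at most
\[
\lambda^{-1}\sum_{j\geq1}2^jr_j^C\exp(-r_j^{1/3})\leq\lambda^{-1}e^{-r}.
\]
This proves the proposition.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Hitting times of levels}

Let $h(t)$ be the largest integer $h$ with $\phi(h)\leq t$. As $t\to\infty$,
\begin{equation}\label{inverse}
h(t)\sim\frac{3t\ln t}{\pi u}\quad(d=3),\qquad\qquad h(t)\sim\frac t\zeta\quad(d\geq4).
\end{equation}

\begin{lemma}\label{l_lower}
For every $d\geq3$, $\IP$-a.s., $\ln T_L\geq(1-o(1))\,h(\ln L)\ln\beta$ as $L\to\infty$.
\end{lemma}

\begin{proof}
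Fix $\eps\in(0,1/8)$, and put $h=h((1-3\eps)\ln L)$. Call $y\in\I$ \emph{favourable} if
\[
\bP[\DD_h(y)\mid\FF_{\ell(y)}]\geq e^{-(1+\eps)\phi(h)} .
\]
Apply Proposition~\ref{p_find} with $K=4d+4$. All sites of $\I\cap B(L^2)$ are then favourable, except with probability $CL^{-2}$. By~\eqref{tube} and the Borel--Cantelli lemma, almost surely, for all large $L$, the sites $Y_0,\dots,Y_L$ are all favourable.

Let $\mathcal G_k$ be the sigma-algebra generated by $\FF_k$ and $X_0,\dots,X_{T_k}$. The quenched law of the walk up to time $T_k$ depends only on $\I\cap\{\ell\leq k\}$. So the conditional law of $\I$ given $\mathcal G_k$ is $\bP[\,\cdot\mid\FF_k]$. On the event that $Y_k$ is favourable, which belongs to $\mathcal G_k$, Lemma~\ref{l_delay} gives
\[
\IP\big[T_{k+h^2}-T_k\geq\beta^h\mid\mathcal G_k\big]\geq e^{-(1+2\eps)\phi(h)}\geq L^{-1+\eps}.
\]
Use this for $k=0,h^2,2h^2,\dots$. The probability that $Y_0,\dots,Y_L$ are all favourable and $T_L<\beta^h$ is at most $(1-L^{-1+\eps})^{\lf L/h^2\rf}$, which is summable in $L$. Hence $T_L\geq\beta^h$ for all large $L$. Now use~\eqref{inverse} and let $\eps\to0$.
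\end{proof}

For the upper bound, write $\tau_k=T_{k+1}-T_k$ and $w(s)=s^{2bd}\beta^s$, so that $W=w(\rho)$.

\begin{lemma}\label{l_upper}
Let $d\geq3$ and $\eps\in(0,1)$. The following hold $\IP$-a.s.
\begin{enumerate}
\item[(i)] For all large $L$, $T_L\leq2L^\eps\sum_{k<L}W(Y_k)$.
\item[(ii)] There is a random $s_0<\infty$ such that, for all $s_*\geq s_0$, $p\geq1$ and $L\geq1$,
\[
\sum_{k<L}W(Y_k)^p\leq L\,w(s_*)^p+N_L\sum_{\substack{s\geq s_*\\ (1-\eps)\phi(s)\leq\ln N_L}}w(s+1)^p\,e^{-(1-\eps)\phi(s)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{moment} with $p=2/\eps$, the event $\tau_k>k^\eps W(Y_k)$ has probability at most $C_pk^{-2}$. The Borel--Cantelli lemma gives (i).

The event $E_s(0)$ has range $4s^b$. By Proposition~\ref{p_max} and~\eqref{Es},
\[
\IP\big[\mathcal M(E_s(0))>e^{-(1-\eps)\phi(s)}\big]\leq e^{-(\eps-o(1))\phi(s)},
\]
which is summable in $s$. So $\mathcal M(E_s(0))\leq e^{-(1-\eps)\phi(s)}$ for all $s$ beyond some $s_0\geq s_1$. The sites $Y_k$, $k<L$, are distinct and belong to $V_{N_L}$. If $\rho(Y_k)=s+1>s_1$, then $E_s(Y_k)$ occurs. For $s\geq s_0$, the number of $k<L$ with $\rho(Y_k)=s+1$ is therefore at most $N_Le^{-(1-\eps)\phi(s)}$. It is zero when this bound is less than one. This proves (ii).
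\end{proof}

\subsection{Dimension three}

\begin{proof}[Proof of Theorem~\ref{t_3d}]
By~\eqref{tube}, $N_L=L^{1+o(1)}$. Lemma~\ref{l_upper} with $p=1$ then gives
\[
\ln T_L\leq O(\ln L)+(1+o(1))\,h\Big(\frac{\ln L}{1-\eps}\Big)\ln\beta .
\]
Let $\eps\to0$, and combine this with Lemma~\ref{l_lower} and~\eqref{inverse}. We obtain
\begin{equation}\label{TL3}
\ln T_L\sim\frac{3\ln\beta}{\pi u}\,\ln L\,\ln\ln L,\qquad\IP\text{-a.s.}
\end{equation}
If $T_L\leq n<T_{L+1}$, then $\ln\|X_n\|\sim\ln L$ by~\eqref{tube}. By~\eqref{TL3}, $\ln n\sim\frac{3\ln\beta}{\pi u}\ln L\ln\ln L$, and hence $\ln\ln n\sim\ln\ln L$. The theorem follows.
\end{proof}

\subsection{Dimension $d\geq4$}

\begin{proof}[Proof of Theorem~\ref{t_4d}]
The existence of $\zeta$ is Lemma~\ref{l_zeta}. Since $\phi(s)=\zeta s$ and $N_L=L^{1+o(1)}$, Lemma~\ref{l_upper}(ii) gives, almost surely,
\begin{equation}\label{sumW}
\sum_{k<L}W(Y_k)^p\leq L^{\max\left(1,\ \frac{p\ln\beta}{(1-\eps)\zeta}\right)+o(1)} .
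\end{equation}
Take $p=1$, apply Lemma~\ref{l_upper}(i), and let $\eps\to0$. Together with Lemma~\ref{l_lower} and the bound $T_L\geq L$, this yields
\[
\lim_{L\to\infty}\frac{\ln T_L}{\ln L}=\max\Big(1,\frac{\ln\beta}\zeta\Big),\qquad\IP\text{-a.s.}
\]
Part (i) now follows from~\eqref{tube}, as in dimension three.

For part (ii), suppose that $\ln\beta<\zeta$. Choose $p\in(1,2]$ and $\eps>0$ with $p\ln\beta<(1-\eps)\zeta$. Summing~\eqref{sumW} over dyadic blocks shows that
\[
\sum_{k\geq1}k^{-p}\,W(Y_k)^p<\infty,\qquad\IP\text{-a.s.}
\]
Given the environment and the walk up to time $T_k$, the variable $\tau_k$ has mean at most $CW(Y_k)$ and $p$th moment at most $C_pW(Y_k)^p$, by~\eqref{moment}. We use Chow's strong law~\cite[Theorem~2.18]{HH}: if $1\leq p\leq2$ and $D_k$ are martingale differences, then $\sum_{k<L}D_k=o(L)$ a.s.\ on the event that $\sum_k k^{-p}E[|D_k|^p\mid\text{past}]<\infty$. By localization, only the conditional moments need to be finite. Applied to the centred variables $\tau_k$, it gives
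\[
T_L\leq C\sum_{k<L}W(Y_k)+o(L),\qquad\IP\text{-a.s.}
\]

The series $\sum_sw(s+1)e^{-(1-\eps)\zeta s}$ converges. Choose $s_*\geq s_0$ so large that its tail from $s_*$ on is at most $1/(2C)$. Lemma~\ref{l_upper}(ii) with exponent one, together with $N_L\leq T_L+1$, gives
\[
T_L\leq Cw(s_*)L+\tfrac12(T_L+1)+o(L).
\]
Since $T_L$ is finite, $\limsup_LT_L/L<\infty$. By~\eqref{tube}, $X_n\cdot e_1\geq L-\ln^CL$ for $T_L\leq n<T_{L+1}$ and $L$ large. Hence $\liminf_nX_n\cdot e_1/n>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} Alves, C., and Popov, S. (2015)
Conditional decoupling of random interlacements. arXiv:1508.03405.

\bibitem{BGP} Berger, N., Gantert, N., and Peres, Y. (2003)
The speed of biased random walk on percolation clusters.
\textit{Probab.\ Theory Relat.\ Fields} \textbf{126}, 221--242.

\bibitem{DRS} Drewitz, A., R\'ath, B., and Sapozhnikov, A. (2014)
\textit{An introduction to random interlacements}. Springer.

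\bibitem{FH} Fribergh, A., and Hammond, A. (2014)
Phase transition for the speed of the biased random walk on the supercritical percolation cluster.
\textit{Commun.\ Pure Appl.\ Math.} \textbf{67}, 173--245.

\bibitem{FP} Fribergh, A., and Popov, S. (2018)
Biased random walks on the interlacement set.
\textit{Ann.\ Inst.\ H.~Poincar\'e Probab.\ Statist.} \textbf{54} (3). arXiv:1610.02979.

\bibitem{GRSe} Goswami, S., Rodriguez, P.-F., and Severo, F. (2022)
On the radius of Gaussian free field excursion clusters.
\textit{Ann.\ Probab.} \textbf{50}, 1675--1724.

\bibitem{GRSh} Goswami, S., Rodriguez, P.-F., and Shulzhenko, Y. (2025)
Sharp connectivity bounds for the vacant set of random interlacements. arXiv:2504.02777.

\bibitem{HH} Hall, P., and Heyde, C.~C. (1980)
\textit{Martingale limit theory and its application}. Academic Press.

\bibitem{HW} Hammersley, J.~M., and Welsh, D.~J.~A. (1962)
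Further results on the rate of convergence to the connective constant of the hypercubical lattice.
\textit{Quart.\ J.\ Math.\ Oxford} \textbf{13}, 108--110.

\bibitem{LaP} Last, G., and Penrose, M. (2017)
\textit{Lectures on the Poisson process}. Cambridge University Press.

\bibitem{LL} Lawler, G., and Limic, V. (2010)
\textit{Random walk: a modern introduction}. Cambridge University Press.

\bibitem{LP} Lyons, R., and Peres, Y. (2016)
\textit{Probability on trees and networks}. Cambridge University Press.

\bibitem{PT} Popov, S., and Teixeira, A. (2015)
Soft local times and decoupling of random interlacements.
\textit{J.\ Eur.\ Math.\ Soc.} \textbf{17}, 2545--2593.

\bibitem{Pre} Pr\'evost, A. (2023)
First passage percolation, local uniqueness for interlacements and capacity of random walk. arXiv:2309.03880.

\bibitem{PRS} Procaccia, E., Rosenthal, R., and Sapozhnikov, A. (2016)
Quenched invariance principle for simple random walk on clusters in correlated percolation models.
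\textit{Probab.\ Theory Relat.\ Fields} \textbf{166}, 619--657.

\bibitem{Szn03} Sznitman, A.-S. (2003)
On the anisotropic walk on the supercritical percolation cluster.
\textit{Commun.\ Math.\ Phys.} \textbf{240}, 123--148.

\bibitem{Szn10} Sznitman, A.-S. (2010)
Vacant set of random interlacements and percolation.
\textit{Ann.\ Math.\ (2)} \textbf{171}, 2039--2087.

\end{thebibliography}
\end{document}
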